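\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\qed}{\hfill ~$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\sat}{{\rm sat}_g}

\begin{document}

\title{Delaying strategies in clique-free games and greedy coloring games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the $K_r$-free game two players add edges to an empty graph of order $n$ until it
becomes a maximal $K_r$-free graph. One of them wants a long game and the other a short
one, and $\sat(K_r,n)$ is the length under optimal play. In the greedy coloring game two
players select the vertices of a graph $G$, which are then colored by the first-fit rule.
One wants many colors and the other few, and the outcome is the game Grundy number
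$\Gamma_g(G)$.

In this paper strategies are given for the maximizing player
in these games. It is proved that $\sat(K_r,n)\ge n\,2^{c\sqrt{\log n}}$ for all $r\ge 3$
and all large $n$, where $c>0$ is an absolute constant. Hence the lower bound of order
$n\log n$ for Hajnal's triangle-free game, obtained by F\"uredi, Reimer and Seress in 1991,
is not tight even up to a power of $\log n$. It is also proved that $\Gamma_g$ is unbounded
on bipartite graphs with game chromatic number $\chi_g\le 5$. This settles, in the negative,
the question of Havet and Zhu whether $\Gamma_g(G)\le\chi_g(G)$ always holds. The examples
maximize $\Gamma_g-\chi_g$ among graphs of their order, up to an additive constant.
\end{abstract}

\section{Introduction}

The {\em $K_r$-free game} starts with $n$ isolated vertices. Two players, Max and Mini,
add one edge at a time in alternation, and neither may complete a copy of $K_r$. Play stops
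when no edge can be added. Max tries to make the final number of edges large, and Mini tries
to make it small. The number reached under optimal play is the {\em game saturation number}
$\sat(K_r,n)$. Our result on this game holds whichever player starts.

For $r=3$ this is the extremal version of Hajnal's triangle-free game, introduced by
F\"uredi, Reimer and Seress~\cite{frs-1991}. Other forbidden graphs were later treated
in~\cite{ckrw-2017,hkns-2016,sp-2019}. A maximal $K_r$-free graph may have only linearly
many edges~\cite{ehm-1964}, and it may have quadratically many. The basic problem is to
locate the game between these extremes. The best bounds we know of for triangles are the
following. Here and below $\log$ is the logarithm to base 2.

\begin{thm}
{\rm (\cite{frs-1991,bhw-2016})}
\label{thm:known}
$\left(\frac12-o(1)\right)n\log n\le \sat(K_3,n)\le\left(\frac{26}{121}+o(1)\right)n^2$.
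\end{thm}

An unpublished upper bound $n^2/5$ is attributed to Erd\H{o}s in~\cite{frs-1991}. These
bounds leave open whether Mini can finish within $O(n\log n)$ moves. For $r\ge 4$ we are not
aware of any superlinear lower bound.

Our second problem concerns colorings. In the {\em coloring game}~\cite{bo-1991}, Alice and
Bob take turns, Alice first, in properly coloring the vertices of a graph $G$ from a given
palette. The {\em game chromatic number} $\chi_g(G)$ is the least size of a palette with which
Alice can ensure that every vertex gets colored. In the {\em greedy coloring game} the players
choose only the vertex, and it receives the least positive integer absent from its
neighborhood. Alice minimizes the number of colors, Bob maximizes it, and the outcome is the
{\em game Grundy number} $\Gamma_g(G)$. Havet and Zhu~\cite{hazh-2013}, who introduced this
invariant, asked whether $\Gamma_g(G)\le\chi_g(G)$ for every graph $G$. The closest work is
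by Hollom~\cite{ho-2023}. He found a counterexample for the variant in which the order of the
vertices is prescribed, and recorded the original question as open.

Our arguments for both problems bear some resemblance to ideas that Bre\v{s}ar, Klav\v{z}ar and Rall~\cite{bkr-2013}
applied to the domination game. Their lower bound for trees charges every dominated vertex
to a move and limits the charge by the maximum degree. The $K_r$-free game can be viewed as
a domination game on pairs of vertices, but one edge may dominate linearly many pairs, so
direct charging gives only a linear bound. We therefore charge only to the edges that
dominate few pairs, and use a bound on the maximum degree to show that the remaining edges
have a short description. Our coloring construction resembles their examples on spanning subgraphs.
There a large gap between two games arises because the delaying player can follow the
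opponent from part to part in one of the games but not in the other.

Section~\ref{sec:few} contains the description just mentioned. In Section~\ref{sec:lower} we
deduce that $\sat(K_r,n)\ge n\,2^{\sqrt{\log n}/80}$ for every $r\ge 3$ and all large $n$.
Thus Mini cannot finish within $n(\log n)^{O(1)}$ moves. We do not determine the order of
magnitude of $\sat(K_r,n)$, which remains open. In Section~\ref{sec:greedy} we answer the
question of Havet and Zhu completely: no function of $\chi_g$ bounds $\Gamma_g$.

In Sections~\ref{sec:few} and~\ref{sec:lower} we fix $r\ge 3$, and all graphs have the vertex
set $V=\{1,\ldots,n\}$. The order $n$ is assumed to exceed a suitable absolute constant.
A {\em pair} is a 2-element subset of $V$. If $P$ is a set of pairs, then
$P(a)=\{b: ab\in P\}$, and $|P(a)|$ is the {\em degree} of $a$ in $P$. A pair $ab$ is
{\em dominated} in a graph $G$ if $N_G(a)\cap N_G(b)$ contains a clique of order $r-2$.
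A dominated pair stays dominated when edges are added, and no edge of a $K_r$-free graph is
dominated. The pairs that are neither dominated nor edges are called {\em open}; they are
exactly the legal moves. We will also use that an $N$-element set has at most $(eN/m)^m$
subsets of size at most $m$, where $1\le m\le N$.

\section{Graphs with few undominated pairs}
\label{sec:few}

Suppose that a sparse $K_r$-free graph dominates almost all pairs. We show here that its
edges, apart from those at a few exceptional vertices, lie in a small set taken from a short
list. Describing a set by a small ``fingerprint'' and a ``container'' is a technique that goes
back to Kleitman and Winston~\cite{klwi-1982}. Our fingerprints come from the standard greedy
bound for transversals.

\begin{lemma}
\label{lem:transversal}
Let $X$ be a finite set and $0<\tau\le |X|$. For any collection of at most $n$ subsets of $X$,
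each of size at least $\tau$, some set of at most $2|X|(\ln n)/\tau$ elements of $X$ meets
them all.
\end{lemma}

\proof
By averaging, we can always select an element that lies in at least a fraction $\tau/|X|$ of
the subsets not yet met. After $h$ selections at most $ne^{-h\tau/|X|}$ subsets remain. This
is less than 1 for $h=\lfloor |X|(\ln n)/\tau\rfloor+1\le 2|X|(\ln n)/\tau$.
\qed

In the next lemma it is essential that the list costs only $O(\log q)$ bits per edge, where
$q$ can be much smaller than any power of $n$.

\begin{lemma}
\label{lem:list}
Let $q$ and $M$ be integers and let $z$ be a real number such that
$$\log n\le q\le n^{1/20},\qquad n/4\le M\le qn,\qquad z\ge n^{7/4}\,.$$
There is a family $\mathcal U$ of at most $q^{11M}$ sets of pairs, each of size at most $4z$,
with the following property. Let $G$ be a $K_r$-free graph with at most $M$ edges, and let
$W_0\subseteq V$ be such that at most $z$ pairs disjoint from $W_0$ are undominated in $G$.
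Then there are $U\in\mathcal U$ and $W\subseteq V$ with $|W|\le |W_0|+n/q$ such that every
edge of $G$ meets $W$ or belongs to $U$.
\end{lemma}

\proof
We first construct $U$ and $W$ from $G$ and $W_0$, and then count the sets $U$ that can arise.
An {\em arc} is an ordered pair $(c,a)$ with $ca\in E(G)$, so there are at most $2M$ arcs. Let
$Z$ be the set of vertices of degree at least $n^{2/3}$ in $G$. Since $|Z|\le 2qn^{1/3}$, we
have $|Z|^2\le n$.

The construction proceeds in rounds. It produces subgraphs $H_j$ of $G$, sets of vertices
$W_j$, and sets of pairs $U_j$. To begin, let $H_0$ consist of the edges of $G$ inside $Z$, and
let $U_0$ consist of all pairs disjoint from $W_0$. Write $u_j=|U_j|$. If $u_j\le 4z$, we stop
and put $U=U_j$ and $W=W_j$. Otherwise we carry out round $j$ with the parameters
$$D_j=\frac{2q^2u_j}{n}\qquad {\rm and}\qquad \tau_j=\frac{u_j}{8M}\,.$$
Note that $\tau_j\ge n^{3/4}/(2q)\ge n^{2/3}$.

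At most $2u_j/D_j=n/q^2$ vertices have degree larger than $D_j$ in $U_j$. Add them to $W_j$ to
obtain $W_{j+1}$, and let $P_j$ be the set of pairs of $U_j$ disjoint from $W_{j+1}$. Then $P_j$
has maximum degree at most $D_j$. Call an arc $(c,a)$ {\em useful} in round $j$ if
$$|P_j(a)\cap N_G(c)|\ge \tau_j\,.$$
Obtain $H_{j+1}$ from $H_j$ by adding the edge $ca$ for every such arc. Finally, let $U_{j+1}$ be
the set of pairs of $P_j$ that are undominated in $H_{j+1}$.

We claim that $u_{j+1}<u_j/2$. At most $z$ pairs of $U_{j+1}$ are undominated in $G$. Let $ab$ be
any other pair of $U_{j+1}$, and let $C\subseteq N_G(a)\cap N_G(b)$ be a clique of order $r-2$.
Suppose that all arcs $(c,a)$ and $(c,b)$ with $c\in C$ are useful in round $j$. Then every
$c\in C$ has degree at least $\tau_j$ in $G$, so $C\subseteq Z$ and $C$ is a clique of $H_0$. But
now $ab$ is dominated in $H_{j+1}$, a contradiction. Hence one of these arcs, say $(c,a)$, is not
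useful, and we charge $ab$ to it. As $b\in P_j(a)\cap N_G(c)$, this arc is charged fewer than
$\tau_j$ times in total. Consequently,
$$u_{j+1}\le z+2M\tau_j=z+\frac{u_j}{4}<\frac{u_j}{2}\,.$$

Since $u_0\le n^2/2$ and $4z>n$, there are at most $\log n\le q$ rounds. Therefore
$|W|\le |W_0|+n/q$. An edge of $G$ is undominated in every $H_j$, so by induction each edge of
$G$ disjoint from $W_j$ belongs to $U_j$. Thus $U$ and $W$ are as required.

Let $\mathcal U$ be the family of all sets $U$ obtained in this way. To bound its size we
associate with the construction a record that determines $U$.

Consider round $j$ and a vertex $c$ for which some arc $(c,a)$ is useful. Apply
Lemma~\ref{lem:transversal} with $X=N_G(c)$ to the sets $P_j(a)\cap N_G(c)$ of all useful arcs
$(c,a)$. Let $F_j$ be the set of all $(c,b)$ such that $b$ lies in the transversal chosen for $c$.
Summing over $c$ gives
$$|F_j|\le \frac{4Mq}{\tau_j}\le 4q^2n^{1/3}\le \sqrt n\,.$$
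Every arc useful in round $j$ belongs to the set
$$L_j=\{(c,a):\ (c,b)\in F_j \mbox{ and } ab\in P_j \mbox{ for some } b\}\,.$$
This set depends only on $F_j$ and $P_j$. By the bound on the maximum degree of $P_j$,
$$|L_j|\le |F_j|D_j\le \frac{64q^3M^2}{n}\le 64q^4M\,.$$

The record has three parts.
\begin{itemize}
\item[(i)] The sets $W_0$ and $Z$ and the graph $H_0$. Since $|Z|^2\le n$, there are at most
$2^{3n}$ possibilities.
\item[(ii)] The triples $(j,c,b)$ with $(c,b)\in F_j$. There are at most $q\sqrt n$ of them,
which gives at most $(n^3+1)^{q\sqrt n}\le 2^n$ possibilities.
\item[(iii)] For each arc that is ever useful, the first round $j$ in which it is useful,
together with its position in the lexicographic order of $L_j$. This is a subset of size at most
$2M$ of a fixed set of size $64q^5M$, so there are at most $(32eq^5)^{2M}$ possibilities.
\end{itemize}

Part (i) determines $U_0$ and $H_0$. Suppose that $U_j$ and $H_j$ are known. From $U_j$ we see
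whether the construction stops, and if it does not, we compute $P_j$. Part (ii) then gives $L_j$,
and part (iii) gives the arcs that are useful for the first time. These determine $H_{j+1}$ and
hence $U_{j+1}$. So the record determines $U$. Since $n\le 4M$ and $q\ge\log n$ is large,
$$|\mathcal U|\le 2^{4n}(32eq^5)^{2M}\le \left(2^{16}(32e)^2q^{10}\right)^M\le q^{11M}\,,$$
which completes the proof.
\qed

\section{A lower bound for cliques}
\label{sec:lower}

We now let Max play at random, a device used for positional games by Bednarska and
{\L}uczak~\cite{belu-2000}. If Mini dominated pairs too quickly, then by Lemma~\ref{lem:list} many
of his random edges would lie in one small set from a short list, and this is unlikely. The same
form of union bound is known in learning theory as Occam's razor~\cite{behw-1987}. Max must also
spread his choices over many vertices, because the lemma says nothing about the edges that
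meet $W$.

\begin{thm}
\label{thm:lower}
There is an $n_0$ such that for all $r\ge 3$ and $n\ge n_0$, whichever player starts,
$$\sat(K_r,n)\ge n\,2^{\sqrt{\log n}/80}\,.$$
\end{thm}

\proof
Put $k=\lfloor\sqrt{\log n}/75\rfloor$ and $q=2^{7k}$, so that $\log n\le q\le n^{1/20}$ for large
$n$. Let $\Delta_0$ be the largest power of 2 not exceeding $n$. For $0\le i\le k$ define
$$\Delta_i=\Delta_0\,q^{-180i},\qquad \varepsilon_i=2^{-6i-10},\qquad
T_i=2^{i+2}\lfloor n/16\rfloor\,.$$
For large $n$ we have $1260k^2+6k+11\le\frac14\log n$ and $k\ge 9$. Hence every $\Delta_i$ is a
positive integer, and
\begin{equation}
\label{eq:parameters}
\varepsilon_i n\Delta_i\ge n^{7/4}\qquad {\rm and}\qquad 1/q\le 2\varepsilon_i
\qquad (0\le i\le k)\,.
\end{equation}
An {\em $i$-reserve} in a graph is a set of at least $\varepsilon_i n\Delta_i$ open pairs with
maximum degree at most $\Delta_i$.

Let {\em stage $i$} of the game consist of the moves numbered $T_{i-1}+1,\ldots,T_i$, where
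$T_{-1}=0$. Mini follows a fixed optimal strategy. On each of his turns in stage $i$, Max takes the
first $i$-reserve of the current graph in some fixed order and plays a uniformly random pair from
it. If there is no $i$-reserve, or if stage $k$ is over, he makes any legal move.

Let $G_i$ be the graph after $T_i$ moves, or the final graph if the game ends earlier. Let $A_i$ be
the event that $G_i$ has an $i$-reserve. The event $A_0$ always occurs. Indeed, $T_0\le n/4$, so
$G_0$ has at least $\lfloor n/2\rfloor$ isolated vertices, and the pairs among $\lfloor n/2\rfloor$
of them form a $0$-reserve.

Fix $i<k$, and put $s=T_i/4$ and $M=T_{i+1}=8s$. We will prove that
\begin{equation}
\label{eq:step}
\Pr(A_i\mbox{ occurs and }A_{i+1}\mbox{ does not})\le 2^{1-s/2}\,.
\end{equation}
Let $z=2\varepsilon_{i+1}n\Delta_{i+1}$. Since $n/4\le M\le qn$ and $z\ge n^{7/4}$,
Lemma~\ref{lem:list} provides a family $\mathcal U$ for $q$, $M$ and $z$. This family does not
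depend on the course of the game.

Suppose that $A_i$ occurs and $A_{i+1}$ does not. A pair that is open in $G_i$ was open at all
earlier times. So stage $i$ was played in full, and an $i$-reserve was available throughout. Max
made at least $s$ random moves in this stage. Call the first $s$ of them the {\em samples}.

Let $Q$ be an inclusion-maximal set of open pairs of $G_{i+1}$ with maximum degree at most
$\Delta_{i+1}$. As $A_{i+1}$ fails, $|Q|<\varepsilon_{i+1}n\Delta_{i+1}$. Hence the set $W_0$ of
vertices of degree exactly $\Delta_{i+1}$ in $Q$ has size at most $2\varepsilon_{i+1}n$. By
maximality, $Q$ contains every open pair disjoint from $W_0$. An undominated pair is open or is an
edge, so at most $|Q|+M\le z$ undominated pairs of $G_{i+1}$ are disjoint from $W_0$. By
Lemma~\ref{lem:list} and~(\ref{eq:parameters}), there are $U\in\mathcal U$ and $W\subseteq V$ with
$$|W|\le 4\varepsilon_{i+1}n=\varepsilon_in/16$$
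such that every sample meets $W$ or lies in $U$. At least $s/2$ samples are therefore of the same
kind.

To estimate the two possibilities we use the following observation. Let $X$ be a fixed set of pairs
that contains at most a fraction $p$ of every $i$-reserve. Whatever has been played before, a given
move of Max in stage $i$ is a random move into $X$ with probability at most $p$. Hence the
probability that at least $s/2$ of his first $s$ moves in this stage are random moves into $X$ is at
most $2^sp^{s/2}$.

\medskip\noindent
{\bf Case 1}: at least $s/2$ samples meet $W$. \\
For a fixed $W$, at most $|W|\Delta_i\le\varepsilon_in\Delta_i/16$ pairs of an $i$-reserve meet $W$,
so we may take $p=1/16$. Since $|W|\le n/2^{14}$, the number of choices for $W$ is at most
$(2^{14}e)^{n/2^{14}}\le 2^{n/1024}\le 2^{s/2}$. This case thus has probability at most
$$2^{s/2}\cdot 2^s\cdot 16^{-s/2}=2^{-s/2}\,.$$

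\medskip\noindent
{\bf Case 2}: at least $s/2$ samples lie in $U$. \\
Every $U\in\mathcal U$ satisfies
$|U|\le 8\varepsilon_{i+1}n\Delta_{i+1}\le q^{-180}\varepsilon_in\Delta_i$, so we may take
$p=q^{-180}$. There are at most $q^{11M}=q^{88s}$ choices for $U$. This case thus has probability
at most
$$q^{88s}\cdot 2^s\cdot q^{-90s}\le 2^{-s}\,.$$

\medskip
This proves~(\ref{eq:step}). In every stage $s\ge\lfloor n/16\rfloor$, so $A_k$ fails with
probability at most $2k\cdot 2^{-\lfloor n/16\rfloor/2}<1$. Hence some play against Mini's optimal
strategy is still unfinished after $T_k$ moves. For large $n$ we conclude that
$$\sat(K_r,n)>T_k\ge \frac n5\,2^{\sqrt{\log n}/75-1}\ge n\,2^{\sqrt{\log n}/80}\,.$$
None of the conditions imposed on $n$ involves $r$.
\qed

Each stage of the proof doubles the length of the game and loses a fixed power of $q$ in the number
of available pairs. This is why only about $\sqrt{\log n}$ stages can be completed. We expect that
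Max can do better by reacting to the individual moves of Mini.

\begin{conj}
There is a $\delta>0$ such that $\sat(K_3,n)\ge n^{1+\delta}$ for all large $n$.
\end{conj}

\section{Game with the first-fit rule}
\label{sec:greedy}

We come to the question of Havet and Zhu. Krawczyk and Walczak~\cite{krwa-2015} showed that $\chi_g$
is not bounded by a function of $\Gamma_g$, so the first-fit rule can be a great help to Alice. We
show that it can be an equally great help to Bob.

The starting point is the complete bipartite graph minus a perfect matching. It is well known that
Bob does well on this graph by following Alice along the missing edges; see~\cite{bgkz-2007}. We add
two twins of one vertex. When Alice may choose her colors, the twins let her shake Bob off. Under the
first-fit rule they are merely two waiting moves, one for each player.

\begin{thm}
\label{thm:greedy}
For every $k\ge 3$ there is a connected bipartite graph $B_k$ of order $2k+2$ such that
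$\chi_g(B_k)\le 5$ and $\Gamma_g(B_k)\ge k$.
\end{thm}

\proof
Let $X_1=\{x_1,x_1',x_1''\}$, and let $X_i=\{x_i\}$ for $2\le i\le k$. The partite sets of $B_k$ are
$X=X_1\cup\cdots\cup X_k$ and $Y=\{y_1,\ldots,y_k\}$. A vertex of $X_i$ is adjacent to $y_j$ exactly
when $i\ne j$. This graph is connected because $k\ge 3$. We refer to the independent sets
$X_i\cup\{y_i\}$ as {\em columns}.

Consider first the greedy game. Bob always plays in the column in which Alice has just played. If she
was the first to enter that column, then he chooses a vertex in the other partite set. Every column
has even size, so he can always do this. We claim that after each of his moves the following holds:
every column entered so far has a colored vertex in both partite sets, and all colored vertices in
the $h$th column entered have color $h$.

Suppose that this holds when $j$ columns have been entered. If Alice enters a new column, then her
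vertex and Bob's reply both see exactly the colors $1,\ldots,j$, so both receive color $j+1$. If she
plays in the $h$th column entered, then both vertices see exactly the colors
$\{1,\ldots,j\}\setminus\{h\}$, so both receive color $h$. The claim follows by induction. All $k$
columns are eventually entered, and hence $\Gamma_g(B_k)\ge k$.

Now consider the coloring game with five colors. Say that a color is {\em private} to a partite set
if no vertex of the other partite set has this color and every uncolored vertex there has a neighbor
of this color. A color private to $X$ remains legal for all uncolored vertices of $X$ until the end
of the game, and likewise for $Y$. So Alice wins once each partite set has a private color. She
starts by giving $x_1$ color 1.

\medskip\noindent
{\bf Case 1}: Bob does not reply by giving $y_1$ color 1. \\
Then color 1 does not appear in $Y$. Alice gives color 1 to an uncolored vertex $x_i$ with $i\ge 2$.
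Every vertex of $Y$ is adjacent to $x_1$ or to $x_i$, so color 1 is private to $X$.

\medskip\noindent
{\bf Case 2}: Bob gives $y_1$ color 1. \\
Alice gives $x_1'$ color 2, which thereby becomes private to $X$. After Bob's second move she gives
color 2 to an uncolored vertex $x_i$ with $i\ge 2$.

\medskip
In both cases a suitable $x_i$ exists because $k\ge 3$, and it shares its color with a vertex of $X_1$.
After Bob's next move at most four colors appear in $X$. Hence every uncolored vertex of $Y$ still has
a legal color, and Alice colors $y_i$ unless it is already colored. The vertex $y_i$ is adjacent to all
of $X$ except $x_i$. In particular it is adjacent to all of $X_1$, so its color differs from that of
$x_i$. This color is therefore private to $Y$, and $\chi_g(B_k)\le 5$.
\qed

In particular, the graph $B_6$ of order 14 satisfies $\Gamma_g(B_6)>\chi_g(B_6)$. To see how large the
difference can be, we recall the argument behind a known bound on the Grundy number,
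see~\cite{za-2007}.

\begin{prp}
\label{prp:gap}
If $G$ is a graph of order $n$ with at least one edge, then
$$\Gamma_g(G)-\chi_g(G)\le \frac n2-1\,.$$
\end{prp}

\proof
In a first-fit coloring the vertices that are alone in their color classes form a clique. Hence
$n\ge 2\Gamma_g(G)-\omega(G)$, where $\omega(G)$ is the clique number. Since
$\chi_g(G)\ge\omega(G)\ge 2$, we get $\Gamma_g(G)-\chi_g(G)\le (n-\omega(G))/2\le n/2-1$.
\qed

By Theorem~\ref{thm:greedy}, the graph $B_k$ of order $n=2k+2$ has
$\Gamma_g(B_k)-\chi_g(B_k)\ge n/2-6$. So for every even $n\ge 8$ the bound of
Proposition~\ref{prp:gap} is within 5 of the truth.

\end{document}
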